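\documentclass[pra,aps,amsmath,amssymb,twocolumn,floatfix]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\nneg}{neg}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact criterion for double unstable avoided crossings and their multiplication in spin-orbit coupled spinor condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Double unstable avoided crossings (UACs) have been found numerically in the Bogoliubov spectrum of spin-orbit and Rabi coupled spin-1 condensates. We derive the exact condition for them. For antiferromagnetic interactions with any Rabi coupling $\Omega$, and for ferromagnetic interactions with $\Omega\ge c_2$, a double UAC occurs if and only if $2c_2>3\Omega$, where $c_2$ is the spin-exchange strength. The criterion holds for every nonzero spin-orbit coupling and every repulsive total interaction. It shows that the crossings previously classified as stable in the antiferromagnetic condensate belong to an unstable regime. We further prove that a spin-1 spectrum contains at most four separate UAC windows, and that four do occur. For arbitrary spin, every branch that starts at or below a negative-energy level is unstable, and we count the windows exactly at generic weak spin-orbit coupling. A spin-2 condensate can have nine. The proofs rest on a tridiagonal form of the Bogoliubov-de Gennes equations, which attaches a conserved integer to each real branch.
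\end{abstract}

\maketitle

\section{Introduction}

Raman dressing has made spin-orbit coupling (SOC) available in two-component~\cite{Lin} and spin-1~\cite{Campbell} Bose-Einstein condensates (BECs). In the spin-1 case it competes with a spin-exchange interaction, which may be ferromagnetic (FM) or antiferromagnetic (AFM)~\cite{Ho,Ohmi}. The resulting phases and their excitations were studied by Sun {\it et al.}~\cite{Sun}, Yu~\cite{Yu}, and Martone {\it et al.}~\cite{Martone}. SOC can also destabilize a uniform condensate, as shown for two components by Bhat {\it et al.}~\cite{Bhat} and by Zhai and Zhang~\cite{Zhai}.

One route to instability is the unstable avoided crossing (UAC), where two branches share a nonzero real frequency and acquire opposite imaginary parts. Bernier {\it et al.}~\cite{Bernier} described it in coupled spinor condensates, and Pu {\it et al.}~\cite{Pu} found such oscillatory instabilities in a spin-1 gas in a magnetic field. Modes must have opposite Krein signature to collide in this way~\cite{MacKay,Kollar}. That local condition does not say whether a given condensate has a UAC, or how many it has.

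For spin-1 condensates with SOC strength $k_L$ and Rabi coupling $\Omega$, Gangwar {\it et al.} found a UAC between the two lowest branches in the FM case~\cite{G24}. They then reported a double UAC in the AFM case, in which the middle branch collides with each of its neighbors~\cite{G25}. The AFM spectrum was classified there as stable, with stable avoided crossings, for $k_L^2<\Omega$, and as having a double UAC for $k_L^2>\Omega$. The study has since been extended to two dimensions~\cite{G26}. In these works the UAC boundaries come from parameter scans and fits. We know of no analytical criterion for the double UAC, and of no bound on the number of UACs.

In this paper we obtain both. The double UAC is governed by the inequality $2c_2>3\Omega$, in which neither the SOC strength nor the density interaction appears. The largest possible number of UAC windows for spin 1 is exactly four. The mechanism also extends to every spin. Our main tool adapts the eigenvalue-curve description of indefinite spectral problems~\cite{Binding,Kollar} to a tridiagonal matrix pencil. Pencils of this kind have been studied in another setting by Davies and Levitin~\cite{Davies}.

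Section~\ref{sec:model} introduces the model. In Sec.~\ref{sec:spec} we prove the criterion, treating the FM side first and the AFM side next. Section~\ref{sec:count} counts the UACs, and Sec.~\ref{sec:spinF} covers arbitrary spin. We compare with the published spectra in Sec.~\ref{sec:compare} and conclude in Sec.~\ref{sec:summary}.

\section{Mean-field model}
\label{sec:model}

Without a trap, the dimensionless Gross-Pitaevskii equations of Ref.~\cite{G25} read
\begin{equation}
\mathrm{i}\partial_t\psi=\Big[-\tfrac12\partial_x^2-\mathrm{i}k_LF_y\partial_x+\Omega F_x+c_0n+c_2\,\mathbf f\cdot\mathbf F\Big]\psi .
\label{gpe}
\end{equation}
Here $\mathbf F$ are the spin matrices, $n=\psi^\dagger\psi$, and $\mathbf f=\psi^\dagger\mathbf F\psi$. The interaction is FM for $c_2<0$ and AFM for $c_2>0$. We keep the spin $F$ general for the moment and study the uniform state of unit density with $F_x=-F$. For $F=1$ this is the state $(1/2,-1/\sqrt2,1/2)^T$ of Refs.~\cite{G24,G25,G26}. Another density simply multiplies $c_0$ and $c_2$. Throughout we assume
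\begin{equation}
k_L\neq0,\qquad g\equiv c_0+F^2c_2>0 .
\label{standing}
\end{equation}

Rotate the spin axes so that $F_x\to-F_z$ and $F_y\to F_x$. Use the basis $F_z|j\rangle=(F-j)|j\rangle$, $j=0,\dots,2F$, and write $\psi=e^{-\mathrm{i}(g-F\Omega)t}(|0\rangle+\delta)$. To second order in $\delta$,
\[
|\mathbf f|^2=F^2n^2-2F\sum_{j\ge2}j|\delta_j|^2 .
\]
The linearized equation is therefore
\begin{equation}
\mathrm{i}\partial_t\delta=\big[-\tfrac12\partial_x^2-\mathrm{i}k_LF_x\partial_x+E\big]\delta+g(\delta_0+\delta_0^*)|0\rangle ,
\label{lin}
\end{equation}
where $E=\diag(E_0,\dots,E_{2F})$ has entries
\begin{equation}
E_0=0,\quad E_1=\Omega,\quad E_j=j(\Omega-Fc_2)\quad(j\ge2).
\label{levels}
\end{equation}
These are the usual levels of a fully polarized condensate~\cite{Ho,Ohmi}.

Equation~(\ref{lin}) holds, with other values of $g$ and $E_j$, for every rotationally invariant contact interaction. The reason is that the interaction energy is invariant under $\delta_j\to e^{\mathrm{i}j\theta}\delta_j$. At second order this allows only the terms $|\delta_j|^2$, $\delta_0^2$, and $\delta_0^{*2}$.

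\section{Collective excitation spectrum}
\label{sec:spec}

We substitute $\delta_j=u_je^{\mathrm{i}(qx-\omega t)}+(-1)^jv_j^*e^{-\mathrm{i}(qx-\omega^*t)}$ and set $\epsilon=q^2/2$. The Bogoliubov-de Gennes (BdG) equations become
\begin{equation}
\begin{split}
(M-\omega)u+g(u_0+v_0)|0\rangle&=0,\\
(M+\omega)v+g(u_0+v_0)|0\rangle&=0,
\end{split}
\label{bdg}
\end{equation}
with the real symmetric tridiagonal matrix $M=\epsilon+E+k_LqF_x$. Conjugation by $\diag((-1)^j)$ reverses the sign of $k_Lq$, so we take $k_L>0$ and $q>0$.

In the variables $(u\pm v)/\sqrt2$, the matrix of Eq.~(\ref{bdg}) is
\begin{equation}
\mathcal H(\omega)=\begin{pmatrix}L&-\omega\\-\omega&M\end{pmatrix},\qquad L=M+2g|0\rangle\langle0| .
\end{equation}
Thus $z=\omega^2$ is a root of the real polynomial $P(z)=\det(z-ML)$, whose coefficients are polynomials in $\epsilon$. We order the numbers $\mathrm{Re}\sqrt z\ge0$ as $\rho_0\le\dots\le\rho_{2F}$. They are continuous in $q\ge0$ and define the branches. For $F=1$ they are the low-lying, first-excited, and second-excited branches of Ref.~\cite{G25}.

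A negative root of $P$ describes growth without oscillation. A \emph{UAC} is a conjugate pair of nonreal roots, and a \emph{window} is a maximal interval of $q>0$ on which a UAC is present. For $F=1$ we call a UAC \emph{upper} if $\mathrm{Re}\sqrt z$ is larger for the pair than for the third root, and \emph{lower} if it is smaller. The spectrum has a \emph{double UAC} if both kinds occur as $q$ varies.

\subsection{A conserved index for real branches}

Order the amplitudes as $(u_{2F},\dots,u_0,v_0,\dots,v_{2F})$. Then Eq.~(\ref{bdg}) is tridiagonal, and by Eq.~(\ref{standing}) none of its nearest-neighbor entries vanishes. The first amplitude determines all the others, so
\begin{equation}
\dim\ker\mathcal H(\omega)\le1\qquad(q>0,\ \omega\in\mathbb C).
\label{simple}
\end{equation}

Let $\nneg$ count the strictly negative eigenvalues of a symmetric matrix. We define the \emph{index} of a root $z\ge0$ as $\ell=\nneg\mathcal H(\sqrt z)$. If $L$ is invertible, taking a Schur complement gives
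\begin{equation}
\ell=\nneg L+\nneg(M-zL^{-1}).
\label{index}
\end{equation}
We use Eq.~(\ref{index}) to define the index of a negative root.

\begin{lemma}\label{lem:index}
Let $z(q)$ be a continuous real root on an interval of $q>0$. Suppose that $z\ge0$ near every zero of $\det L$. Then its index is constant.
\end{lemma}

\begin{proof}
By Eq.~(\ref{simple}), the kernel of $\mathcal H(\sqrt z)$ has dimension exactly one. So does that of $M-zL^{-1}$ when $L$ is invertible. Near each point, $\ell$ is thus computed from continuous symmetric matrices of constant rank. No eigenvalue of such a matrix can change sign.
\end{proof}

The index is accessible at both ends of the spectrum. For large $q$, the matrices $M$ and $L$ are positive definite and $ML=\epsilon^2+2\epsilon k_LqF_x+O(\epsilon)$. The roots are then positive and simple:
\begin{equation}
z_r=\epsilon^2+2\epsilon k_Lq\,(r-F)+O(\epsilon).
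\label{large}
\end{equation}
Since $M-zL^{-1}$ is congruent to $L^{1/2}ML^{1/2}-z$,
\begin{equation}
\text{branch $r$ has index $r$ at large $q$.}
\label{indexlarge}
\end{equation}

At $q=0$ the roots are $E_j^2$, and $\mathcal H(\omega)$ splits into $2\times2$ blocks. The block $j=0$ has determinant $-\omega^2$, and the others have eigenvalues $E_j\pm\omega$. Negative eigenvalues survive small perturbations. Hence a real frequency that tends to $\omega>0$ as $q\to0$ has, for small $q$,
\begin{equation}
\ell\ge1+\#\{j\ge1:E_j<\omega\}.
\label{indexsmall}
\end{equation}
A branch for which Eqs.~(\ref{indexlarge}) and (\ref{indexsmall}) disagree cannot stay real.

\subsection{The spin-1 criterion}

From here until Sec.~\ref{sec:spinF} we take $F=1$ and write
\begin{gather*}
K=k_L^2,\quad \Delta=E_2=2(\Omega-c_2),\quad \sigma=K\epsilon,\\
B=\epsilon+\Omega,\quad C=\epsilon+\Delta,\quad D=BC-\sigma .
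\end{gather*}
Note that $2c_2>3\Omega$ is the same as $\Omega+\Delta<0$. The matrix
\begin{equation}
M=\begin{pmatrix}\epsilon&\sqrt\sigma&0\\ \sqrt\sigma&B&\sqrt\sigma\\0&\sqrt\sigma&C\end{pmatrix}
\end{equation}
has simple eigenvalues $\lambda_-<\lambda_0<\lambda_+$. The weights $w_i=|\langle0|\lambda_i\rangle|^2$ are positive, with $\sum w_i=1$ and $\sum w_i\lambda_i=\epsilon$. Since $ML-M^2$ has rank one,
\begin{align}
P(z)&=P_0(z)\Big[1-2g\sum_i\frac{w_i\lambda_i}{z-\lambda_i^2}\Big]\label{secular}\\
&=P_0(z)-2g\epsilon N(z),\label{cubic}
\end{align}
where $P_0=\prod_i(z-\lambda_i^2)$. The Appendix shows that
\begin{equation}
\begin{split}
N(z)&=z^2-Sz+D(D-KC),\\
S&=B^2+C^2+2\sigma-KB .
\end{split}
\label{N}
\end{equation}

We need two polynomials in $\epsilon$, neither of which contains $c_0$:
\begin{align}
R&=(B+C)(\epsilon+C)(\epsilon+B)-\sigma(\epsilon+2B+C),\label{R}\\
Q&=S^2-4D(D-KC).
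\end{align}
The first equals $\det(\tr M-M)=\prod_{i<j}(\lambda_i+\lambda_j)$. The second is the discriminant of $N$.

\begin{theorem}\label{thm:main}
Let $k_L\ne0$ and $g=c_0+c_2>0$. Outside the wedge $c_2<\Omega<0$, the spectrum has a double UAC if and only if
\begin{equation}
2c_2>3\Omega .
\label{criterion}
\end{equation}
More precisely, there are three cases.

(i) Let $\Omega\ge0$ and $c_2\le\Omega$. Every UAC is lower and lies where $R<0$. If $R<0$ for some $\epsilon>0$, a UAC exists for all sufficiently small $g$. If $Q<0$ for some $\epsilon>0$, a UAC exists for all $g$.

(ii) Let $\Omega<c_2\le3\Omega/2$. A UAC exists, and every UAC is lower.

(iii) Let $c_2>3\Omega/2$ and $c_2\ge\Omega$. There is a wave number $q_*$, independent of $c_0$, that lies in no window. An upper UAC occurs below $q_*$ and a lower UAC above it. For $\Omega>0$, $q_*^2/2$ is the smallest positive root of $R$.
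\end{theorem}

The wedge contains no AFM parameters and no positive Rabi coupling. We show in Sec.~\ref{sec:spinF} that it cannot be included.

The proof starts with two facts about the second-excited branch.

\begin{lemma}\label{lem:upper}
Let $\Omega+\Delta<0$. If at some $q_1$ the number $\rho_2$ is a frequency with index $2$, there is an upper UAC in $(0,q_1)$. By Eq.~(\ref{indexlarge}), such a $q_1$ always exists.
\end{lemma}

\begin{proof}
The value $\rho_2(0)=\max(|\Omega|,|\Delta|)$ exceeds both $\Omega$ and $\Delta$. If $\rho_2$ were a frequency on all of $(0,q_1]$, Eq.~(\ref{indexsmall}) would give it index at least $3$ at small $q$. This contradicts Lemma~\ref{lem:index}.

Hence $P(\rho_2^2)\ne0$ at some $q<q_1$. Moreover $\rho_2>0$, because the roots sum to $\tr M^2+2g\epsilon>0$. A root with $\mathrm{Re}\sqrt z=\rho_2$ is therefore nonreal, and the real third root has a smaller $\mathrm{Re}\sqrt z$.
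\end{proof}

Interlacing with the submatrix $\diag(\epsilon,C)$ of $M$ places $\lambda_0$ between $\epsilon$ and $C$. Subtracting $\lambda_0$ from $\tr M$ gives
\begin{equation}
\lambda_++\lambda_-\ge2\epsilon+\Omega+\min(0,\Delta).
\label{sum}
\end{equation}

\begin{lemma}\label{lem:dom}
Suppose either that $\Omega,\Delta\ge0$, or that $\Delta\le0$ and $\lambda_++\lambda_-\ge0$. Then $P$ has exactly one real root $z_2>\lambda_+^2$. It is simple, and the other two roots satisfy $|z|<z_2$. In particular, any UAC at this $q$ is lower.
\end{lemma}

\begin{proof}
In both cases $|\lambda_i|\le\lambda_+$. For $|z|>\lambda_+^2$, Eq.~(\ref{secular}) shows that the roots solve $2gh(z)=1$, where
\[
h(z)=\sum_{p\ge0}\frac{m_p}{z^{p+1}},\qquad m_p=\langle0|M^{2p+1}|0\rangle .
\]
We claim that every $m_p$ is positive and that $h\to+\infty$ as $z\downarrow\lambda_+^2$.

In the first case $M$ has nonnegative entries, so $m_p\ge\epsilon^{2p+1}$. Also $\lambda_+>|\lambda_-|$ by Eq.~(\ref{sum}), so $h$ has a pole at $\lambda_+^2$. In the second case the claim is immediate if $\lambda_-\ge0$. Otherwise
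\[
\frac{m_p}{\lambda_+^{2p}}\ge w_+\lambda_++\sum_{\lambda_i<0}w_i\lambda_i=\epsilon-w_0\max(\lambda_0,0)>0,
\]
because $\lambda_0\le\epsilon$ and $w_0<1$. This proves the claim.

On $(\lambda_+^2,\infty)$ we have $h'<0$, and $h$ falls from $+\infty$ to $0$. This gives the simple root $z_2$. If $|z|\ge z_2$ and $z\ne z_2$, termwise comparison gives $\mathrm{Re}\,h(z)<h(z_2)$, so $z$ is not a root.
\end{proof}

By Eq.~(\ref{sum}), Lemma~\ref{lem:dom} applies at every $q$ in cases (i) and (ii). These cases therefore have no upper UAC.

\subsection{FM side of the spectrum ($\Omega\ge0$, $c_2\le\Omega$)}

Here $\lambda_0\ge\epsilon>0$ and $\lambda_++\lambda_->0$, so $R$ has the sign of $\lambda_0^2-\lambda_-^2$. By Eq.~(\ref{secular}), the value
\begin{equation}
P(\lambda_0^2)=2gw_0\lambda_0(\lambda_0^2-\lambda_-^2)(\lambda_+^2-\lambda_0^2)
\label{Pmid}
\end{equation}
has the same sign. If $R\ge0$, there is thus a real root $z\le\lambda_0^2$ besides $z_2$, and all three roots are real.

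Now suppose that $R(\epsilon_0)<0$ and that, at $\epsilon_0$, $P$ has a root in $I=(\lambda_0^2,\lambda_-^2)$. We show that a UAC must exist. If none did, we could follow this root continuously along the real line as $\epsilon$ increases. It cannot leave $I$ while $R<0$, since $P$ is nonzero at both ends of $I$. At the next zero of $R$, which exists because $R\sim8\epsilon^3$, the interval $I$ shrinks to a point. The terms $i=-$ and $i=0$ of the sum in Eq.~(\ref{secular}) are positive on $I$ and then diverge, while the term $i=+$ stays bounded. The bracket cannot remain zero, which is a contradiction.

It remains to find a root in $I$. If $R(\epsilon_0)<0$, then $P(\lambda_0^2)<0$ while $P_0>0$ inside $I$. A root in $I$ therefore exists for small $g$.

If $Q(\epsilon_0)<0$, then $N>0$ on the real line. Equations~(\ref{cubic}) and (\ref{Pmid}) give $R(\epsilon_0)<0$. Every real root satisfies $P_0>0$, so it lies in $I$ or equals $z_2$. For any $g$ there is thus either a UAC at $\epsilon_0$ or a root in $I$. This completes case (i).

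\subsection{AFM side of the spectrum ($c_2\ge\Omega$)}

In cases (ii) and (iii) we have $\Delta\le0$. The first-excited branch could conceivably lose its index by passing through zero frequency, without any UAC. The next lemma excludes this.

\begin{lemma}\label{lem:zero}
If $\Delta\le0$ and $\det L=0$, then $P(0)=0$ and the other two roots have a positive product.
\end{lemma}

\begin{proof}
We have $\det L=(\epsilon+2g)D-\sigma C=0$. Here $D\ne0$, since $D=0$ would force $C=0$ and then $D=-\sigma$. Thus $2g=\epsilon(KC/D-1)$. As $g>0$, we get $KC/D>1$, so $C$ has the sign of $D$.

So does $B-K$. If $D>0$, then $BC>K\epsilon\ge KC$ with $C>0$. If $D<0$, then $KC<D<BC$ with $C<0$.

The product of the other two roots is $P'(0)$. Eliminating $g$ as in the Appendix gives
\begin{equation}
\begin{split}
P'(0)={}&D^2+2\sigma(C^2+\sigma)\\
&+\frac{\sigma\epsilon}{D}\big[C(C^2+2\sigma)+\sigma(B-K)\big],
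\end{split}
\label{Pprime}
\end{equation}
and every term is positive.
\end{proof}

Suppose that on an unbounded interval of $q$ Lemma~\ref{lem:dom} applies and there is no UAC. The roots $z_0\le z_1<z_2$ are then real, with $z_2>0$. By Lemma~\ref{lem:zero}, $z_1>0$ at every zero of $\det L$. By Lemma~\ref{lem:index} and Eq.~(\ref{indexlarge}), $z_1$ has index $1$ on the whole interval. To prove that a lower UAC exists, it therefore suffices to find one point of the interval where $z_1$ would have index at least $2$.

\emph{Case (ii).} The interval is $q>0$. Since $-\Omega\le\Delta<0$, we have $z_1\to\Delta^2$ as $q\to0$. Equation~(\ref{indexsmall}) with $\omega=|\Delta|$ gives $\ell\ge2$, as required.

\emph{Case (iii).} The sum $\lambda_++\lambda_-$ is negative at $q=0$ and positive at large $q$. Let $q_*$ be its largest zero. Lemma~\ref{lem:dom} applies on $[q_*,\infty)$, so $z_2$ has index $2$ at $q_*$. Lemma~\ref{lem:upper} then gives an upper UAC below $q_*$.

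At $q_*$ two poles of Eq.~(\ref{secular}) merge. Hence $P=(z-\lambda_+^2)P_2(z)$, where $P_2$ is a monic quadratic with
\[
P_2(\lambda_+^2)=-2g(\epsilon-w_0\lambda_0)(\lambda_+^2-\lambda_0^2)<0 .
\]
All three roots are thus real and simple, and the middle one is $z_1=\lambda_+^2$.

The quadratic form of Eq.~(\ref{bdg}) at $\omega=\lambda_+=-\lambda_-$ is
\[
u^T(M-\lambda_+)u+v^T(M-\lambda_-)v+g(u_0+v_0)^2 .
\]
It is nonpositive on the three-dimensional space defined by $v\propto|\lambda_-\rangle$ and $u_0+v_0=0$. It therefore has at least three nonpositive eigenvalues. By Eq.~(\ref{simple}), only one is zero, so $\ell\ge2$. A lower UAC occurs above $q_*$.

Finally, let $\Omega>0$ and put $\epsilon_1=-(\Omega+\Delta)/2$. Then $R(0)=\Omega\Delta(\Omega+\Delta)>0$ and $R(\epsilon_1)=K\epsilon_1\Delta<0$. The cubic $R$ has one root in each of $(-\infty,0)$, $(0,\epsilon_1)$, and $(\epsilon_1,\infty)$. By Eq.~(\ref{sum}), $q_*^2/2$ is the middle one. This completes the proof of Theorem~\ref{thm:main}.

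\section{Number of unstable avoided crossings}
\label{sec:count}

The same two branches may collide more than once, so Theorem~\ref{thm:main} does not fix the number of windows.

\begin{theorem}\label{thm:count}
A spin-1 spectrum has at most four windows, and this bound is attained. For $g=k_L^2/3$ and all sufficiently large $k_L$, the number of windows is

(a) exactly four if $(\Omega,c_2)=(-1,-7/5)$;

(b) at least three if $(\Omega,c_2)=(1,5)$;

(c) at least two if $(\Omega,c_2)=(1,-2)$.
\end{theorem}

The pairs in (b) and (c) are the AFM and FM values of Ref.~\cite{G25}. With the weaker couplings used there, they showed two windows and one window, respectively.

\begin{proof}
The windows are the maximal intervals where the discriminant $\prod_{r<s}(z_r-z_s)^2$ is negative. This discriminant is a polynomial in $\epsilon$. By Eq.~(\ref{large}), it has degree nine and is positive at large $\epsilon$. It is nonnegative at $\epsilon=0$. Both ends of each window are therefore zeros, and an end shared by two windows is a multiple zero. Twice the number of windows is thus at most nine.

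For the examples, put $g=K/3$ and let $K\to\infty$ at fixed $\Omega$ and $\Delta$. Define
\[
W(y)=3y^3-14y^2+14y-4=(3y-2)(y^2-4y+2).
\]
The Appendix derives the limit of $P$ on three increasing scales of $\epsilon$. For $\epsilon=3\tau/(2K^2)$,
\begin{equation}
P\to(z-\Delta^2)(z^2-\Omega^2z-\Omega\tau).
\label{s1}
\end{equation}
For fixed $\epsilon$ and $z=K\epsilon y$,
\begin{equation}
\frac{3P}{(K\epsilon)^3}\to W(y)-\frac{2}{\epsilon}(\Omega y+\Delta).
\label{s2}
\end{equation}
For $\epsilon=K\eta$ and $z=K^2\eta(\eta+y)$,
\begin{equation}
\frac{3P}{(K^2\eta)^3}\to W(y)-8\eta(3y-1).
\label{s3}
\end{equation}

\begin{table*}
\caption{Limiting cubics from Eqs.~(\ref{s1})--(\ref{s3}). For each pair $(\Omega,c_2)$, its own rows followed by the last two rows are in order of increasing $q$. ``Real'' means three simple real roots.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
$(\Omega,c_2)$&Test point&Limiting cubic&Roots\\ \hline
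$(-1,-7/5)$&$\tau=6/25$&$(z-16/25)(z-3/5)(z-2/5)$&real\\
&$\tau=1$&$(z-16/25)(z^2-z+1)$&UAC\\
&$\epsilon=1/3$&$3y^3-14y^2+20y-44/5$, with signs $-,+,-,+$ at $y=0,1,2,3$&real\\
&$\epsilon=22/35$&$(y-3)(3y^2-5y+24/11)$&UAC\\ \hline
$(1,5)$&$\tau=4160$&$(z-65)(z-64)(z+64)$&real\\
&$\epsilon=18/35$&$(y+1)(3y^2-17y+244/9)$&UAC\\ \hline
$(1,-2)$&$\epsilon=1$&$(y-4)(3y^2-2y+4)$&UAC\\ \hline
any&small fixed $\eta>0$&close to $W$, whose roots are $2/3$ and $2\pm\sqrt2$&real\\
&$\eta=5/22$&$(y-4)(3y^2-2y+6/11)$&UAC
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab} evaluates these limits at finitely many points. Each limit has simple roots, so its type persists for large $K$. The alternation in the last column gives three, two, and two windows in cases (a), (b), and (c).

In (a) and (b) there is one more window, below the first test point. Both cases have $\Omega+\Delta<0$. By Lemma~\ref{lem:upper}, it suffices to show that the largest root at that point has index $2$. Put $T=\diag(\sqrt{2g},1,1)$. On the first scale $T^{-1}LT^{-1}\to\diag(1,\Omega,\Delta)$, so $\nneg L=1$ in both cases. Also
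\[
T(M-zL^{-1})T\to\begin{pmatrix}-z&\sqrt\tau\\ \sqrt\tau&\Omega-z/\Omega\end{pmatrix}\oplus\Big(\Delta-\frac z\Delta\Big).
\]
In (a), $z\to16/25$. The $2\times2$ block has determinant $-6/625$, and the last entry is zero. In (b), $z\to65$. The block has eigenvalues $0$ and $-129$, and the last entry is $1/8$.

Each limit has one positive and one negative eigenvalue. The matrix at finite $K$ is singular, so it too has exactly one negative eigenvalue. Equation~(\ref{index}) gives $\ell=2$.
\end{proof}

\section{Condensates of arbitrary spin}
\label{sec:spinF}

We return to Eq.~(\ref{lin}) with general $F$ and general levels $E_j$. At $k_L=0$ its frequencies are $\pm\nu_j$, where
\begin{equation}
\nu_0=\sqrt{\epsilon(\epsilon+2g)},\qquad \nu_j=\epsilon+E_j\quad(j\ge1).
\end{equation}
For $q>0$, the mode $+\nu_j$ has positive norm $\|u\|^2-\|v\|^2$ and the mode $-\nu_j$ has negative norm. The sum $\nu_i+\nu_j$ has positive derivative and starts from $E_i+E_j$. If $E_i+E_j<0$, it therefore vanishes at exactly one point $\epsilon_{ij}>0$.

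\begin{theorem}\label{thm:spinF}
Let $g>0$, and let $|E_1|,\dots,|E_{2F}|$ be nonzero and distinct. Suppose that $a=-\min_jE_j>0$, and let $r_*$ be the branch that starts at $\rho_{r_*}(0)=a$.

(a) For every $k_L\ne0$, each of the branches $0,\dots,r_*$ is unstable on an open set of $q$.

(b) For sufficiently small $k_L$, the other branches are real at every $q$.

(c) Suppose also that the points $\epsilon_{ij}$, $i<j$, are distinct. For sufficiently small $k_L\ne0$, the number of windows is exactly
\begin{equation}
\#\{(i,j):0\le i<j\le2F,\ E_i+E_j<0\}.
\label{count}
\end{equation}
\end{theorem}

\begin{proof}
(a) Suppose that $\rho_r$ is a frequency for all $q$, with $1\le r\le r_*$. There are $r-1$ levels $j\ge1$ with $|E_j|<\rho_r(0)$. These and the level $-a$ are all counted in Eq.~(\ref{indexsmall}), so $\ell\ge r+1$ at small $q$. The same bound holds for $r=0$, because $\mathcal H(0)$ has the eigenvalue $-a$ at $q=0$. This contradicts Lemma~\ref{lem:index} and Eq.~(\ref{indexlarge}). Hence $P(\rho_r^2)\ne0$ on a nonempty open set, where every frequency with real part $\rho_r$ is nonreal.

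(b) For $k_L\le1$, the matrices $M$ and $L$ are positive definite outside a fixed compact range of $q$. All frequencies are real there. Inside this range, an eigenvector with nonreal frequency has zero norm. A limit of nonreal frequencies as $k_L\to0$ must therefore have a zero-norm eigenvector at $k_L=0$. So the limit is either zero or a value $\nu_i=-\nu_j$, and its modulus is at most $a$. For $r>r_*$, however, $\rho_r\ge\rho_r(0)>a$ at $k_L=0$. Compactness gives the claim.

(c) Simple real roots of $P$ stay real, and at $k_L=0$ a root $z=0$ is always simple. By the argument in (b), windows can thus appear only near the points $\epsilon_{ij}$. As these are distinct, the frequency $\nu_i=-\nu_j$ is exactly double at $\epsilon_{ij}$.

We now use the standard two-mode reduction~\cite{MacKay}. The real spectral subspace of this frequency depends analytically on $(q,k_L)$. Project the two unperturbed modes onto it and orthonormalize them in the indefinite norm. In this basis the BdG operator is
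\[
\begin{pmatrix}\alpha&\beta\\-\beta&-\gamma\end{pmatrix},\qquad(\alpha,\beta,\gamma)\big|_{k_L=0}=(\nu_i,0,\nu_j),
\]
with real analytic entries. Its eigenvalues are nonreal exactly when $f_+f_-<0$, where $f_\pm=\alpha+\gamma\pm2\beta$. For small $k_L$, each $f_\pm$ is increasing near $\epsilon_{ij}$ and has one zero there. At a common zero the matrix would be scalar, contradicting Eq.~(\ref{simple}). The two zeros are thus distinct for $k_L\ne0$, and they bound exactly one window.
\end{proof}

As an example, take $F=2$ in Eq.~(\ref{gpe}) with $4c_2>3\Omega>0$, and put $d=2c_2-\Omega$. All pairs except $(0,1)$ contribute to Eq.~(\ref{count}). For $i,j\ge2$,
\[
\epsilon_{0j}=\frac{j^2d^2}{2(g+jd)},\quad\epsilon_{1j}=\frac{jd-\Omega}{2},\quad\epsilon_{ij}=\frac{(i+j)d}{2}.
\]
These points are distinct for all but finitely many $g$. At weak SOC the spectrum then has exactly nine windows. At any nonzero SOC, all five branches are unstable.

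We can now explain the wedge excluded from Theorem~\ref{thm:main}. Take $F=1$ and $2c_2<3\Omega<0$, so that $\Delta>|\Omega|$. By Theorem~\ref{thm:spinF}(b), there is no upper UAC at weak SOC. For $g=K/3$ and large $K$, on the other hand, Eq.~(\ref{s1}) with large fixed $\tau$ gives an upper UAC. The last row of Table~\ref{tab} gives a lower one, since its nonreal roots have $|y|<4$. No criterion involving only $\Omega$ and $c_2$ can therefore cover the wedge. Inside it, Eq.~(\ref{criterion}) still guarantees an upper UAC, by Lemma~\ref{lem:upper}.

\section{Comparison with reported spectra}
\label{sec:compare}

\emph{FM interactions.} For $(\Omega,c_2)=(1,-2)$ and $K=17$, we have $R=8s^3-32s+27$ with $s=\epsilon-1/2$. This is positive for $\epsilon>0$, and $R$ decreases with $K$. Also $Q(2)=3025+1298K-79K^2$, which is negative for $K\ge19$. For every $c_0>2$ there is thus no UAC when $k_L\le\sqrt{17}\approx4.12$, and there is one when $k_L\ge\sqrt{19}\approx4.36$. Reference~\cite{G25} places the onset near $k_L=4$ for $c_0=5$.

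At $c_2=0$, Eq.~(\ref{R}) becomes $R=2B[(2\epsilon+3\Omega)(2\epsilon+\Omega)-2K\epsilon]$. For $\Omega\ge0$ it is negative at some $\epsilon>0$ exactly when
\begin{equation}
\Omega<\big(1-\tfrac{\sqrt3}{2}\big)k_L^2\approx0.134\,k_L^2 .
\end{equation}
The slopes fitted to the FM onset in Refs.~\cite{G24,G25,G26} are $0.1365$, $0.1278$, and $0.13$.

\emph{AFM interactions.} For $(\Omega,c_2)=(1,5)$ and $k_L=4.5$, $R$ changes sign between $\epsilon=1.9$ and $\epsilon=2$. Hence $1.94<q_*<2$. This lies between the upper window $(1.14,1.78)$ and the lower window $(4.01,5.49)$ reported in Ref.~\cite{G25}. That work sees the second UAC for $c_2>2$ at $\Omega=1$, and an unstable second-excited branch for $\Omega\lesssim3.15$ at $c_2=5$. The exact thresholds are $c_2=3/2$ and $\Omega=10/3$.

Our result differs from Ref.~\cite{G25} at $k_L=0.5$, $\Omega=1$, $c_0=c_2=5$. That point was classified as stable, with stable avoided crossings near $q=1.87$ and $q=2.70$. Theorem~\ref{thm:main} shows that it has a double UAC. As $k_L\to0$, the two windows shrink to $q=\sqrt{2\epsilon_{02}}=\sqrt{32}/3\approx1.89$ and $q=\sqrt{2\epsilon_{12}}=\sqrt7\approx2.65$, close to the reported crossings. Their widths and growth rates vanish in this limit, which may explain why a scan misses them. The stable breathing simulated in Ref.~\cite{G25} concerns a trapped ground state of unit norm, so it does not conflict with this result.

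\section{Summary and Conclusions}
\label{sec:summary}

We have shown that the double UAC of a uniform spin-orbit coupled spin-1 condensate occurs exactly when $2c_2>3\Omega$, for all parameters outside the wedge $c_2<\Omega<0$. SOC is needed to couple the branches, but its strength does not enter the threshold. The spin-1 spectrum can have four UAC windows and no more. For higher spin, a negative level destabilizes every branch at or below it. At generic weak SOC, each pair of levels with negative total energy opens exactly one window.

These results concern linear stability with $g>0$ and do not describe the later formation of domains. We have bounded the onset of the single FM UAC from both sides, but have not found its exact dependence on $c_0$. It also remains open whether four windows can occur at positive Rabi coupling.

\appendix*
\section{Coefficients and limits of the characteristic polynomial}

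For $F=1$, the elementary symmetric functions of the eigenvalues of $M$ are
\begin{gather*}
e_1=\epsilon+B+C,\qquad e_2=\epsilon(B+C)+BC-2\sigma,\\
e_3=\det M=\epsilon(D-KC).
\end{gather*}
In terms of these, $P_0=z(z+e_2)^2-(e_1z+e_3)^2$.

\emph{Equation~(\ref{N}).} The function $\epsilon N=P_0\,\langle0|M(z-M^2)^{-1}|0\rangle$ is a quadratic polynomial. Its expansion at large $z$ gives the leading coefficient $\epsilon$. The next coefficient is $\langle0|M^3|0\rangle-\epsilon\tr M^2=-\epsilon S$, because
\begin{align*}
\langle0|M^3|0\rangle&=\epsilon^3+\sigma(2\epsilon+B),\\
\tr M^2&=\epsilon^2+B^2+C^2+4\sigma .
\end{align*}
The constant term is $(\det M)^2\langle0|M^{-1}|0\rangle=D\det M$, which extends by continuity to $\det M=0$.

\emph{Equation~(\ref{Pprime}).} We have $P'(0)=P_0'(0)+2g\epsilon S$. Here $P_0'(0)$ is the sum of the squared cofactors of $M$:
\[
P_0'(0)=D^2+2\sigma(C^2+\sigma)+\epsilon^2\big[C^2+2\sigma+(B-K)^2\big].
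\]
Insert $S=C^2+2\sigma+B(B-K)$ and $2g\epsilon=\sigma\epsilon C/D-\epsilon^2$. The terms with prefactor $\epsilon^2$ add up to $-\sigma\epsilon(B-K)$. Using $BC-D=\sigma$ then gives Eq.~(\ref{Pprime}).

\emph{Equations~(\ref{s1})--(\ref{s3}).} Each follows from Eq.~(\ref{cubic}) with $g=K/3$. On the first scale, $\epsilon\to0$, $\sigma\to0$, and $2g\epsilon=\tau/K$. Moreover
\[
P_0\to z(z-\Omega^2)(z-\Delta^2),\qquad N/K\to\Omega(z-\Delta^2).
\]
On the second scale, $2g\epsilon=\frac23K\epsilon$ and
\begin{align*}
P_0/(K\epsilon)^3&\to y(y-2)^2,\\
N/(K\epsilon)^2&\to y^2-y+2+(\Omega y+\Delta)/\epsilon .
\end{align*}
On the third scale, $2g\epsilon=\frac23K^2\eta$. The eigenvalues of $M/K$ tend to $\eta$ and $\eta\pm\sqrt{2\eta}$, and
\begin{align*}
P_0/(K^2\eta)^3&\to y\big[(y-2)^2-8\eta\big],\\
N/(K^2\eta)^2&\to y^2-y+2-4\eta .
\end{align*}

\end{document}
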